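\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\fe}{f_\varepsilon}

\begin{document}

\title[Adaptive density estimation for ARCH models: a short proof]
{A short proof of the adaptive density bound for general ARCH models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_t=\sigma_t\eta_t$ be a stationary ARCH-type process. Comte, Dedecker
and Taupin gave an oracle inequality for a penalized estimator of the density
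of $\ln(\sigma_t^2)$. Their proof uses blocks, two coupling theorems and a
Talagrand-type inequality. We give an elementary proof that needs none of
these. The estimation error is the sum of a martingale, for which no
dependence condition is required, and of a noise-free term, for which a fourth
moment is enough. One argument covers $\beta$-mixing and $\tau$-dependence,
under weaker conditions than the original ones. We also correct two details
about the constants in the original statement, and show that both corrections
are necessary.
\end{abstract}
\maketitle

\section{Introduction}

Let $((Y_t,\sigma_t))_{t\ge0}$ be a strictly stationary process with values in
$\R\times\R^+$ such that
\begin{equation}\label{model}
Y_t=\sigma_t\eta_t .
\end{equation}
The innovations $\eta_t$ are i.i.d., centered and square integrable, and
$(\eta_i)_{i\ge t}$ is independent of $(\sigma_i,\eta_{i-1})_{0\le i\le t}$
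for every $t\ge 0$. Squaring and taking logarithms gives
\[
Z_t=X_t+\varepsilon_t,\qquad
Z_t=\ln(Y_t^2),\quad X_t=\ln(\sigma_t^2),\quad \varepsilon_t=\ln(\eta_t^2).
\]
The problem is to estimate the density $g$ of $X_t$ from $Z_1,\dots,Z_n$. The
density $\fe$ of $\varepsilon_t$ is known. It belongs to $\mathbb L_2(\R)$, and
its Fourier transform satisfies
\begin{equation}\label{noise}
\kappa_0\le |\fe^*(x)|\,(1+x^2)^{\gamma/2}e^{\mu|x|^\delta}\le\kappa_0',
\qquad x\in\R,
\end{equation}
where $\kappa_0>0$, $\gamma,\mu,\delta\ge0$, and $\mu>0$ if $\delta>0$.

For independent data, Comte, Rozenholc and Taupin \cite{CRT} built a penalized
estimator that adapts to the smoothness of $g$. The main result of Comte,
Dedecker and Taupin \cite[Theorem 4.1]{CDT} is that this estimator satisfies an
oracle inequality in Model \eqref{model}, with a remainder of order $1/n$ and a
penalty that does not involve the dependence coefficients. Their proof cuts
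the sample into blocks and replaces these by independent blocks, using the
couplings of Berbee \cite{Ber} and of Dedecker and Prieur \cite{DP}. It then
bounds the variances of the blocks and applies the inequality of Klein and Rio
\cite{KR}. This is done once for each kind of dependence. We know of no other
proof. Later work on adaptation under dependence deals with related problems,
such as linear functionals \cite{BC}, direct observations \cite{Ler,AJ} and
multiplicative deconvolution \cite{BM}.

Our proof starts from the identity
\begin{equation}\label{split}
\frac{e^{ixZ_t}}{\fe^*(x)}-g^*(x)
=e^{ixX_t}\Big(\frac{e^{ix\varepsilon_t}}{\fe^*(x)}-1\Big)
+\big(e^{ixX_t}-g^*(x)\big).
\end{equation}
The first term contains the large factor $1/\fe^*$, but it is a martingale
difference however dependent the volatility may be. The second term does not
contain that factor. It can therefore be compared with the penalty one
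frequency at a time, for all models at once, and the integral of the excess is
finite because $\fe^*$ decays. Besides the Parseval, Cauchy--Schwarz and Markov
relations, the proof uses only three short lemmas, which are proved here. It
also requires less: for coefficients of order $k^{-1-\theta}$, any $\theta>1$
will do, where \cite{CDT} needs $\theta>3$ or more.

Several of the ingredients are known. When the processes $(X_t)$ and
$(\varepsilon_t)$ are independent, noise and signal are separated by
conditioning on the whole of $(X_t)$ in van Es, Spreij and van Zanten
\cite{vE} and in Comte, Dedecker and Taupin \cite{CDT2}. The latter paper is
the closest to our approach. Its Theorem 5.1 has a remainder that grows with
the number of models, and it returns to coupling for ordinary smooth errors.
Such conditioning is not available in Model \eqref{model}, and we condition on
the past instead. The deterministic first step of our proof and the truncation
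bound come from \cite{CRT,CDT}. The fourth moment computation is classical, see
Doukhan and Louhichi \cite{DL} and Rio \cite[Chapter 2]{Rio}. Our martingale
lemma is a simple member of the family of dimension-free inequalities of
Kallenberg and Sztencel \cite{KS} and Pinelis \cite{Pin}, and Janz \cite{Janz}
has a time-uniform bound with the same two variance parameters. We prove it by
smoothing the norm, in the spirit of Juditsky and Nemirovski \cite{JN}, and
then using the scalar argument of Freedman \cite{Fre}. What we add is the use
of \eqref{split} for model selection in ARCH models, together with the
frequency-wise comparison that keeps the remainder at $1/n$.

Section \ref{dep} collects what we need about dependence, and Section
\ref{est} recalls the estimators. The results are stated in Section \ref{res}
and proved in Section \ref{proofs}.

\section{The model and its dependence coefficients}\label{dep}

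\subsection{The filtration}
Put $\F_t=\sigma(\sigma_0,\dots,\sigma_{t+1},\eta_0,\dots,\eta_t)$. In Model
\eqref{model}, $Z_t$ is $\F_t$-measurable and, for $t\ge1$,
\begin{equation}\label{pred}
X_t\text{ is $\F_{t-1}$-measurable and }\varepsilon_t
\text{ is independent of }\F_{t-1}.
\end{equation}
Examples include the GARCH, ARCH$(\infty)$ and nonlinear ARCH processes. Their
dependence coefficients are bounded in \cite[Section 2]{CDT}.

\subsection{Coefficients and a covariance inequality}
Let $W_t=(Z_t,X_t)$ and $\M_i=\sigma(W_0,\dots,W_i)$. We give $(\R^2)^l$ the
norm $l^{-1}\sum_{j\le l}(|z_j|+|x_j|)$. As in \cite{CDT}, set
\begin{align*}
\beta_\infty(k)&=\sup\ \E\sup_{A\text{ Borel}}
\big|\PP(\mathbf W\in A\mid\M_i)-\PP(\mathbf W\in A)\big|,\\
\tau_\infty(k)&=\sup\ \E\sup_{\operatorname{Lip}(G)\le1}
\big|\E(G(\mathbf W)\mid\M_i)-\E G(\mathbf W)\big|.
\end{align*}
The outer suprema run over $i\ge0$, $l\ge1$ and all vectors
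$\mathbf W=(W_{i_1},\dots,W_{i_l})$ with $i+k\le i_1<\dots<i_l$. We put
$\tau_\infty=\infty$ if $W_0$ is not integrable. If $\xi$ is real, bounded and
$\M_i$-measurable, then
$\Cov(\xi,G(\mathbf W))=\E[\xi\{\E(G(\mathbf W)\mid\M_i)-\E G(\mathbf W)\}]$.
For bounded Lipschitz $G$, the definitions thus give
\begin{equation}\label{cov}
|\Cov(\xi,G(\mathbf W))|\le\|\xi\|_\infty
\min\big\{2\|G\|_\infty\beta_\infty(k),\
\operatorname{Lip}(G)\,\tau_\infty(k)\big\}.
\end{equation}
Dependence will enter our bounds only through the function
\begin{equation}\label{B}
B(x)=1+\min\Big\{\sum_{k\ge1}k\beta_\infty(k),\
|x|\sum_{k\ge1}k\tau_\infty(k)\Big\}.
\end{equation}

\section{The estimators}\label{est}

We write $h^*(x)=\int e^{ixy}h(y)\,dy$, and $\|\cdot\|$,
$\langle\cdot,\cdot\rangle$ for the norm and inner product of
$\mathbb L_2(\R)$. The estimators are those of \cite{CDT}.

\subsection{Projection spaces}
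For an integer $m\ge1$, let $S_m$ be the space of real functions of
$\mathbb L_2(\R)$ whose Fourier transform vanishes outside $[-\pi m,\pi m]$.
With $\varphi(x)=\sin(\pi x)/(\pi x)$, the functions
$\varphi_{m,j}(x)=\sqrt m\,\varphi(mx-j)$, $j\in\mathbb Z$, form an orthonormal
basis of $S_m$. Given an integer $k_n$, let $S_m^{(n)}$ be the span of those
with $|j|\le k_n$. Denote by $g_m$ and $g_m^{(n)}$ the orthogonal projections
of $g$ on $S_m$ and $S_m^{(n)}$.

\subsection{Contrast and penalization}
For $h\in S_m$ let
\[
\gamma_n(h)=\|h\|^2-\frac2n\sum_{t=1}^n u_h^*(Z_t),\qquad
u_h(x)=\frac{h^*(-x)}{2\pi\fe^*(x)},
\]
and let $\hat g_m^{(n)}$ minimize $\gamma_n$ over $S_m^{(n)}$. The penalized
estimator is
\begin{equation}\label{gtilde}
\tilde g=\hat g_{\hat m}^{(n)},\qquad
\hat m\in\arg\min_{1\le m\le m_n}\big[\gamma_n(\hat g_m^{(n)})+\pen(m)\big].
\end{equation}
We fix $a>1$ and write the penalty in the form
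\begin{equation}\label{pen}
\pen(m)=aL(m)\frac{\Delta(m)}n,\qquad
\Delta(m)=\frac1{2\pi}\int_{-\pi m}^{\pi m}\frac{dx}{|\fe^*(x)|^2}.
\end{equation}

\section{Risk bounds}\label{res}

Throughout, $n\ge2$, $k_n\ge n$, $\fe\in\mathbb L_2(\R)$ satisfies
\eqref{noise}, and
\begin{equation}\label{momg}
g\in\mathbb L_2(\R),\qquad\int x^2g^2(x)\,dx\le M_2<\infty .
\end{equation}
Put $\kappa_a=(a+1)/(a-1)$, $C_a=\max(\kappa_a^2,2\kappa_a)$ and
\[
\mathcal O_n=\min_{1\le m\le m_n}
\Big[\|g-g_m\|^2+\pen(m)+\frac{m^2(M_2+1)}n\Big].
\]

\subsection{A bound for general penalties}
By \eqref{noise}, the number
\[
D(m)=\kappa_0^{-2}(1+\pi^2m^2)^\gamma e^{2\mu(\pi m)^\delta}
\]
bounds $|\fe^*|^{-2}$ on $[-\pi m,\pi m]$. Allowing $\|\fe\|_\infty=\infty$,
define
\begin{equation}\label{v}
v(m)=\min\Big\{\Delta(m),\ \|\fe\|\sqrt{\Delta(m)D(m)},\
\|\fe\|_\infty D(m)\Big\},\qquad \rho(m)=\frac{\Delta(m)}{v(m)} .
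\end{equation}

\begin{prop}\label{general}
If $L(m)\ge64$ for all $m$, then, for a numerical constant $C$,
\begin{multline*}
\E\|g-\tilde g\|^2\le C_a\mathcal O_n+\frac{Ca\kappa_a}n
\Big(\int B(x)|\fe^*(x)|^2dx\\
+\sum_{m=1}^{m_n}v(m)e^{-L(m)\rho(m)/36}
+m_n\Delta(m_n)e^{-\sqrt n/3}\Big).
\end{multline*}
\end{prop}

\subsection{The adaptive bound}
The penalty of \cite{CDT} corresponds to
\begin{equation}\label{L}
L(m)=\begin{cases}192&\text{if }0\le\delta<1/3,\\
64\lambda_3\,m^{\min((3\delta-1)/2,\,\delta)}&\text{if }\delta\ge1/3,
\end{cases}
\end{equation}
where, with $\lambda_1(\kappa)=(2\pi\mu\delta\kappa^2)^{-1}$,
\begin{equation}\label{l3}
\lambda_3=1+\frac{32\mu\pi^\delta}{\lambda_1(\kappa_0')}
\Big((\sqrt2+8)\,F\,\kappa_0^{-1}\sqrt{\lambda_1(\kappa_0)}\,
\mathbf 1_{\delta\le1}+2\lambda_1(\kappa_0)\mathbf 1_{\delta>1}\Big).
\end{equation}
The statement in \cite{CDT} has $F=\|\fe\|_\infty$. Its proof, like the penalty
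of \cite{CDT2}, has an $\mathbb L_2$ norm at this place. We treat both choices.
The number of models is restricted as in \cite{CDT}:
\begin{equation}\label{mn}
\pi m_n\le\begin{cases}n^{1/(2\gamma+1)}&\text{if }\delta=0,\\[2pt]
\Big[\dfrac{\ln n}{2\mu}+\dfrac{2\gamma+1-\delta}{2\delta\mu}
\ln\Big(\dfrac{\ln n}{2\mu}\Big)\Big]^{1/\delta}&\text{if }\delta>0.
\end{cases}
\end{equation}

\begin{thm}\label{main}
Let $m_n$ satisfy \eqref{mn}, and let the penalty be given by \eqref{pen},
\eqref{L} and \eqref{l3}, with $F=\|\fe\|_\infty$ or $F=\|\fe\|$. In the single
case where $\delta=1$ and $\mu>10^4$, take $F=\|\fe\|$. Suppose that one of the
following holds:
\begin{enumerate}
\item $\sum_k k\beta_\infty(k)<\infty$;
\item $\delta=0$, $\gamma>1$ and $\sum_k k\tau_\infty(k)<\infty$;
\item $\delta>0$ and $\sum_k k\tau_\infty(k)<\infty$.
\end{enumerate}
Then
\begin{equation}\label{oracle}
\E\|g-\tilde g\|^2\le C_a\min_{1\le m\le m_n}
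\Big[\|g-g_m\|^2+\pen(m)+\frac{m^2(M_2+1)}n\Big]+\frac{\overline C}n,
\end{equation}
where $\overline C$ depends only on $\fe$ and the constants in \eqref{noise},
on $a$, and on the sum that is assumed finite.
\end{thm}

\begin{rem}
The three cases of \cite[Theorem 4.1]{CDT} assume coefficients of order
$k^{-1-\theta}$ with $\theta>3$, and the second also assumes $\gamma\ge3/2$ and
$\theta>3+2/(1+2\gamma)$. They are contained in (1), (2) and (3) respectively.
\end{rem}

Two details about constants differ from the statement printed in \cite{CDT}.
The first is the choice of $F$ when $\delta=1$ and $\mu>10^4$. Gaussian
innovations, for which $\delta=1$ and $\mu=\pi/2$, are not affected. The second
is that \cite{CDT} describes $\overline C$ in terms of $\sum_k\beta_\infty(k)$
or $\sum_k\tau_\infty(k)$. The constant obtained there also depends, through
the coupling error, on the constant implied in $O(k^{-1-\theta})$, and our
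weighted sums take the place of that constant. The next proposition shows that
the literal statement is false on both points. It is not used in the proof of
Theorem \ref{main}.

\begin{prop}\label{sharp}
Fix $a>1$. There is a density $g$ satisfying \eqref{momg} such that, in each
of the following settings, no constant $\overline C$ makes \eqref{oracle} true
for all admissible $n$, $k_n$ and $m_n$.
\begin{enumerate}
\item $F=\|\fe\|_\infty$, $\fe$ is a suitable density with $\delta=1$ and large
$\mu$, and the $X_t$ are i.i.d.\ and independent of the innovations.
\item The innovations are standard Gaussian, and the process ranges over the
models with geometrically decreasing coefficients such that
$\sum_{k\ge1}\beta_\infty(k)\le4$ and
$\sum_{k\ge1}\tau_\infty(k)\le16\int|x|g(x)\,dx<\infty$.
\end{enumerate}
\end{prop}

\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{general}}
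Following \eqref{split}, put
\[
d_t(x)=\frac{e^{ixZ_t}}{\fe^*(x)}-e^{ixX_t},\qquad
A_n=\sum_{t=1}^nd_t,\qquad
V_n(x)=\sum_{t=1}^n\big(e^{ixX_t}-g^*(x)\big).
\]
Let $H_m$ be the space of square integrable complex functions on
$[-\pi m,\pi m]$. We regard it as a real Hilbert space with inner product
$\langle w,w'\rangle_m=(2\pi)^{-1}\operatorname{Re}\int_{-\pi m}^{\pi m}
w\overline{w'}$ and norm $|\cdot|_m$. By Parseval's formula, for $h\in S_m$,
\[
\gamma_n(h)=\|h-g\|^2-\|g\|^2-2\nu_n(h),\qquad
\nu_n(h)=n^{-1}\langle A_n+V_n,h^*\rangle_m .
\]
In particular $|\nu_n(h)|\le\|h\|\sqrt{U_m}$, where
$U_m=n^{-2}|A_n+V_n|_m^2$.

\medskip\noindent\textbf{Reduction to a remainder.}
Let $R_n=\max_{m\le m_n}(U_m-L(m)\Delta(m)/n)_+$. Fix $m\le m_n$ and write
$p=\|\tilde g-g\|$, $q=\|g_m^{(n)}-g\|$ and $U=U_{m\vee\hat m}$. The function
$\tilde g-g_m^{(n)}$ lies in $S_{m\vee\hat m}$ and has norm at most $p+q$.
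Since $\gamma_n(\tilde g)+\pen(\hat m)\le\gamma_n(g_m^{(n)})+\pen(m)$,
\begin{align*}
p^2&\le q^2+2(p+q)\sqrt U+\pen(m)-\pen(\hat m)\\
&\le q^2+\frac{2p^2}{a+1}+\frac{2q^2}{a-1}+aU+\pen(m)-\pen(\hat m).
\end{align*}
Now $aU\le\pen(m)+\pen(\hat m)+aR_n$, so that
$p^2\le\kappa_a^2q^2+2\kappa_a\pen(m)+a\kappa_aR_n$. By Lemma \ref{trunc},
$q^2\le\|g-g_m\|^2+m^2(M_2+1)/n$. Hence
\begin{equation}\label{red}
\|\tilde g-g\|^2\le C_a\mathcal O_n+a\kappa_aR_n .
\end{equation}
Moreover, $n^2U_m\le2|V_n|_m^2+2|A_n|_m^2$ gives
\begin{equation}\label{two}
\frac{n^2R_n}2\le\sup_{m\ge1}\big(|V_n|_m^2-n\Delta(m)\big)_+
+\sum_{m=1}^{m_n}\Big(|A_n|_m^2-\Big(\frac{L(m)}2-1\Big)n\Delta(m)\Big)_+ .
\end{equation}

\medskip\noindent\textbf{The noise-free term.}
Both $|V_n|_m^2$ and $\Delta(m)$ are integrals over $[-\pi m,\pi m]$, and we
compare their integrands. As $(s-s')_+\le s^2/s'$ for $s\ge0$ and $s'>0$,
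\begin{align*}
\sup_{m\ge1}\big(|V_n|_m^2-n\Delta(m)\big)_+
&\le\frac1{2\pi}\int_\R\Big(|V_n(x)|^2-\frac n{|\fe^*(x)|^2}\Big)_+dx\\
&\le\frac1{2\pi n}\int_\R|V_n(x)|^4|\fe^*(x)|^2dx .
\end{align*}
By Lemma \ref{four}, the expectation of this term is at most
\begin{equation}\label{Vbound}
Cn\int B(x)|\fe^*(x)|^2dx .
\end{equation}

\medskip\noindent\textbf{The martingale term.}
By \eqref{pred}, $(d_t)$ is a martingale difference sequence in $H_m$. Since
$|\fe^*|\le1$, we have $|d_t(x)|\le2/|\fe^*(x)|$ and thus
$|d_t|_m^2\le4\Delta(m)$. Let $w\in H_m$ be $\F_{t-1}$-measurable with
$|w|_m\le1$, and put
\[
K(z)=\frac1{2\pi}\int_{-\pi m}^{\pi m}
e^{ixz}\,\frac{\overline{w(x)}}{\fe^*(x)}\,dx .
\]
The Cauchy--Schwarz inequality gives $\|K\|_\infty^2\le\Delta(m)$, and
Parseval's formula gives $\|K\|^2\le D(m)$. The variable
$\langle d_t,w\rangle_m$ is $\operatorname{Re}K(Z_t)$ minus its conditional
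mean given $\F_{t-1}$. So, by \eqref{pred} again,
\begin{align*}
\E\big(\langle d_t,w\rangle_m^2\mid\F_{t-1}\big)
&\le\int|K(X_t+z)|^2\fe(z)\,dz\\
&\le\min\big\{\|K\|_\infty^2,\ \|K\|_\infty\|K\|\,\|\fe\|,\
\|K\|^2\|\fe\|_\infty\big\}\le v(m).
\end{align*}
Apply Lemma \ref{mart} with $b^2=4\Delta(m)$, $v=v(m)$ and
$y^2=nL(m)\Delta(m)/9$. Because $L(m)\ge64$,
\[
4nb^2+2y^2=\Big(16+\frac{2L(m)}9\Big)n\Delta(m)
\le\Big(\frac{L(m)}2-1\Big)n\Delta(m),\qquad
\frac y{4b}\ge\frac{\sqrt n}3 .
\]
The $m$-th term of the sum in \eqref{two} therefore has expectation at most
\begin{equation}\label{Abound}
8n\,v(m)e^{-L(m)\rho(m)/36}+256\,\Delta(m)e^{-\sqrt n/3}.
\end{equation}
Inserting \eqref{Vbound} and \eqref{Abound} in \eqref{two}, and the result in
\eqref{red}, proves the proposition. \qed

\subsection{Proof of Theorem \ref{main}}
The function \eqref{L} satisfies $L\ge64$. It remains to bound the three terms
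in Proposition \ref{general} uniformly in $n$.

The integral is finite in case (1) because $\fe^*\in\mathbb L_2(\R)$. In cases
(2) and (3) it is finite because $\int(1+|x|)|\fe^*(x)|^2dx<\infty$ by
\eqref{noise}. The last term is bounded, since $\Delta(m)\le mD(m)$ and since
$m_n^2D(m_n)$ grows at most polynomially in $n$ under \eqref{mn}.

For the series, $v(m)\le mD(m)$ gives
$\ln v(m)\le2\mu(\pi m)^\delta+O(\ln m)$. It is thus enough to check that
\begin{equation}\label{goal}
L(m)\rho(m)/36-2\mu(\pi m)^\delta\ge c\sqrt m\qquad\text{for large }m.
\end{equation}
Here and in the three cases below, $c$ denotes positive constants that depend
only on the noise.

\medskip\noindent\textbf{Case $0\le\delta<1$.}
If $\pi m-m^{1-\delta}\le x\le\pi m$, then $x\ge2m$ and
$(\pi m)^\delta-x^\delta\le1$, so $|\fe^*(x)|^{-2}\ge cD(m)$. Hence
$\Delta(m)/D(m)\ge cm^{1-\delta}$. For $\delta=0$, the second entry in
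\eqref{v} gives $\rho(m)\ge c\sqrt m$. For $\delta>0$, $\fe^*$ is integrable,
so $\fe$ is bounded and the third entry gives $\rho(m)\ge cm^{1-\delta}$. Since
$L(m)\ge\max(1,m^{(3\delta-1)/2})$, in both situations
$L(m)\rho(m)\ge cm^{(1+\delta)/2}$. This implies \eqref{goal}, because
$(1+\delta)/2>\delta$.

\medskip\noindent\textbf{Case $\delta>1$.}
Here $\rho(m)\ge1$, and $\kappa_0\le\kappa_0'$ gives
$\lambda_3\ge64\mu\pi^\delta$. So $L(m)\rho(m)\ge64^2\mu(\pi m)^\delta$, and
\eqref{goal} holds.

\medskip\noindent\textbf{Case $\delta=1$.}
Now $L(m)=64\lambda_3m$, and \eqref{goal} holds as soon as
$\lambda_3\liminf_m\rho(m)>9\pi\mu/8$. The change of variable $x=\pi m-s$,
\eqref{noise} and Fatou's lemma give
\[
\liminf_{m\to\infty}\frac{\Delta(m)}{D(m)}
\ge\frac{(\kappa_0/\kappa_0')^2}\pi\int_0^\infty e^{-2\mu s}ds
=\frac{(\kappa_0/\kappa_0')^2}{2\pi\mu}=:r .
\]
By \eqref{v} and \eqref{l3},
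\[
\liminf_{m\to\infty}\rho(m)\ge
\max\Big\{\frac{\sqrt r}{\|\fe\|},\frac r{\|\fe\|_\infty}\Big\},\qquad
\lambda_3\ge\frac{288\,\pi\mu\,F}{r\sqrt{2\pi\mu}} .
\]
If $F=\|\fe\|$, the product is at least
$288\pi\mu\,\kappa_0'/\kappa_0>9\pi\mu/8$. If $F=\|\fe\|_\infty$, it is at least
$288\pi\mu/\sqrt{2\pi\mu}$. This exceeds $9\pi\mu/8$ when $2\pi\mu<256^2$, and
in particular when $\mu\le10^4$. \qed

\subsection{Technical lemmas}

\begin{lem}\label{trunc}
Under \eqref{momg}, $\|g_m-g_m^{(n)}\|^2\le m^2(M_2+1)/k_n$.
\end{lem}

\begin{proof}
Let $b_j=\int xg(x)\varphi_{m,j}(x)\,dx$, so that $\sum_jb_j^2\le M_2$. We
integrate the identity
$j\varphi_{m,j}(x)=mx\varphi_{m,j}(x)-\pi^{-1}\sqrt m\,\sin(\pi(mx-j))$ against
the density $g$ and get
$|j\langle g,\varphi_{m,j}\rangle|\le m|b_j|+\sqrt m/\pi$. Hence
\[
\sum_{|j|>k_n}\langle g,\varphi_{m,j}\rangle^2
\le\frac{2m^2M_2}{(k_n+1)^2}+\frac{4m}{\pi^2k_n}
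\le\frac{m^2(M_2+1)}{k_n}.\qedhere
\]
\end{proof}

\begin{lem}\label{four}
There is a numerical constant $C$ such that $\E|V_n(x)|^4\le Cn^2B(x)$.
\end{lem}

\begin{proof}
It suffices to bound $\E(\sum_{t=1}^n\xi_t)^4$, where $\xi_t$ is the real part
of $e^{ixX_t}-g^*(x)$ for all $t$, or the imaginary part for all $t$. Each
$\xi_t$ is centered, bounded by $2$, and an $|x|$-Lipschitz function of $X_t$.
For $i\le j\le k\le l$, centering gives
\[
\E(\xi_i\xi_j\xi_k\xi_l)=\Cov(\xi_i,\xi_j\xi_k\xi_l)
=\Cov(\xi_i\xi_j\xi_k,\xi_l).
\]
The product $\xi_j\xi_k\xi_l$ is bounded by $8$. It involves at most three
distinct $W_t$, and is $36|x|$-Lipschitz for the norm of Section \ref{dep}. Let
$s=\max(j-i,l-k)$. If $s\ge1$, we apply \eqref{cov} across a gap of length $s$
and obtain
\[
|\E(\xi_i\xi_j\xi_k\xi_l)|\le72\min\{\beta_\infty(s),|x|\tau_\infty(s)\}.
\]
If $s=0$ we use the bound $16$. For given $s$ there are at most $n^2$ choices
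of $(j,k)$, and then at most $2s+1$ choices of $(i,l)$. Summing over $s$ and
multiplying by $4!$ gives the result.
\end{proof}

\begin{lem}\label{mart}
Let $d_1,\dots,d_n$ be martingale differences for a filtration $(\F_t)$, with
values in a separable real Hilbert space, and let $b,v>0$. Suppose that
$|d_t|\le b$, and that $\E(\langle d_t,w\rangle^2\mid\F_{t-1})\le v$ for every
$\F_{t-1}$-measurable $w$ with $|w|\le1$. Put $A_t=d_1+\dots+d_t$. Then, for
$y\ge0$,
\[
\E\big(|A_n|^2-4nb^2-2y^2\big)_+\le8nv\,e^{-y^2/(4nv)}+64b^2e^{-y/(4b)} .
\]
\end{lem}

\begin{proof}
Let $A_0=0$, $r_t=(nb^2/2+|A_t|^2)^{1/2}$ and
$\zeta_t=\langle d_t,A_{t-1}/r_{t-1}\rangle$. By concavity of the square root,
\[
r_t-r_{t-1}\le\frac{r_t^2-r_{t-1}^2}{2r_{t-1}}
=\zeta_t+\frac{|d_t|^2}{2r_{t-1}}\le\zeta_t+\frac{b^2}{2r_0}.
\]
With $T=\zeta_1+\dots+\zeta_n$, summation gives $|A_n|\le r_n\le b\sqrt{2n}+T$,
and so $|A_n|^2\le4nb^2+2T_+^2$.

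The $\zeta_t$ are real martingale differences, bounded by $b$, with conditional
variances at most $v$. As $e^z\le1+z+z^2$ for $|z|\le1$, we have
$\E e^{\lambda T}\le e^{\lambda^2nv}$ for $0\le\lambda\le1/b$. For $s>0$,
Markov's inequality with $\lambda=\min\{\sqrt s/(2nv),1/b\}$ yields
\[
\PP(T>\sqrt s)\le e^{-\lambda\sqrt s/2}\le e^{-s/(4nv)}+e^{-\sqrt s/(2b)} .
\]
The expectation in the lemma is at most
$2\int_{y^2}^\infty\PP(T>\sqrt s)\,ds$. To conclude, note that
\[
\int_{y^2}^\infty e^{-\sqrt s/(2b)}ds
\le e^{-y/(4b)}\int_0^\infty e^{-\sqrt s/(4b)}ds=32b^2e^{-y/(4b)}.\qedhere
\]
\end{proof}

The proof of Theorem \ref{main} is now complete.

\subsection{Proof of Proposition \ref{sharp}}
Let $g$ be the density proportional to $(\sin(x/4)/x)^4$. It satisfies
\eqref{momg} and has a first moment. Its Fourier transform vanishes outside
$[-1,1]$, so $g\in S_1$. Suppose that \eqref{oracle} holds. Taking the first
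model on its right-hand side, we get $n\E\|\tilde g-g\|^2\le C'$ for some $C'$
that does not depend on $n$, $k_n$ or $m_n$.

Fix $m\ge2$ and take $m_n=m$, which \eqref{mn} allows for large $n$. Let
$\hat g_j\in S_j$ have Fourier transform $n^{-1}\sum_te^{ixZ_t}/\fe^*(x)$ on
$[-\pi j,\pi j]$. Then $\hat g_j^{(n)}$ is the projection of $\hat g_j$ on
$S_j^{(n)}$, and $\gamma_n(\hat g_j^{(n)})=-\|\hat g_j^{(n)}\|^2$. Put
$Q=\|\hat g_m-\hat g_{m-1}\|^2$, so that
$\|\hat g_m\|^2-\|\hat g_j\|^2\ge Q$ for $j<m$. On the event $\{Q>\pen(m)\}$ we
thus have $\hat m=m$ once $k_n$ is large enough. Let $k_n\to\infty$ with $n$
fixed. Since $\|\hat g_m-g\|^2\ge\|\hat g_m-\hat g_1\|^2\ge Q$, Fatou's lemma
gives
\begin{equation}\label{lower}
C'\ge n\,\E\big(\|\hat g_m-\hat g_1\|^2\mathbf 1_{Q>\pen(m)}\big)
\ge\Delta(m)\,\PP(Q>\pen(m)).
\end{equation}

\medskip\noindent\textbf{Setting (1).}
Here $c$ and $C$ are positive numerical constants. Take
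$\eta_t=\operatorname{sign}(N_t)|N_t|^\ell$, where the $N_t$ are standard
Gaussian and $\ell\ge1$. Then $\varepsilon_t=\ell\ln(N_t^2)$ and
$|\fe^*(x)|^2=|\Gamma(1/2+i\ell x)|^2/\pi=1/\cosh(\pi\ell x)$. So \eqref{noise}
holds with $\delta=1$, $\gamma=0$, $\mu=\pi\ell/2$, $\kappa_0=1$ and
$\kappa_0'=\sqrt2$. Since $\|\fe\|_\infty\le C/\ell$, we have
\[
\lambda_3\le C\sqrt\ell,\qquad
\Delta(m)=\frac{\sinh(\pi^2\ell m)}{\pi^2\ell}.
\]
Let $K(z)=g(z/\ell)\cos((\pi m-1/\ell)z)$. Its Fourier transform is bounded by
$\ell$ and is supported by $\{\pi m-2/\ell\le|x|\le\pi m\}$. Define $h$ by
$h^*(x)=K^*(x)\fe^*(-x)$. Then $h\in S_m$, $h\perp S_{m-1}$, $u_h^*=K$, and
$\|h\|^2\le C\ell e^{-\pi^2\ell m}\le C/\Delta(m)$. Consequently
\[
nQ\ge\frac{n\langle\hat g_m,h\rangle^2}{\|h\|^2}
\ge c\,\Delta(m)\Big(\frac1{\sqrt n}\sum_{t=1}^nK(Z_t)\Big)^2 .
\]
The $K(Z_t)$ are i.i.d.\ with mean $\langle h,g\rangle=0$. By the
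Riemann--Lebesgue lemma, their variance tends to $\E g^2(Z_0/\ell)/2$ as
$m\to\infty$. This limit tends to $\E g^2(\ln N_0^2)/2>0$ as $\ell\to\infty$.
So the variance is at least $c$ for $\ell$ large and $m\ge m(\ell)$. Let
$n\to\infty$ in \eqref{lower}. The central limit theorem gives
\[
C'\ge\Delta(m)\,\PP\big(N_0^2>Ca\sqrt\ell\,m\big)
\ge\frac{\sinh(\pi^2\ell m)}{\pi^2\ell}\,e^{-2Ca\sqrt\ell\,m}.
\]
Fix $\ell$ so large that $\pi^2\ell>2Ca\sqrt\ell$. The right-hand side then
tends to infinity with $m$, which is a contradiction.

\medskip\noindent\textbf{Setting (2).}
For given $n$, let $(J_t)_{t\in\mathbb Z}$ be the stationary Markov chain on
$\{0,1\}$ which at each step is redrawn from the Bernoulli$(1/n)$ law with
probability $1/n$, and otherwise keeps its value. Let $X_t=X_{t-1}$ if $J_t=1$,
and let $X_t$ be a fresh draw from $g$ if $J_t=0$. The chain, the draws and the
innovations are independent. Then $(X_t)$ is stationary with density $g$.

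Run a second copy from an independent stationary state at time $i$, using the
same randomness after time $i$. It is independent of $\M_i$, and it agrees with
the first from the first time $t>i$ at which both chains are at $0$. The
probability that this has not happened by time $i+k$ is at most
$p_k=(2/n)(1-1/(2n))^{k-1}$. Given the two chains, $X_t$ and its copy still
have density $g$. Hence $\beta_\infty(k)\le p_k$ and
$\tau_\infty(k)\le4p_k\E|X_0|$. As $\sum_kp_k=4$, the process belongs to the
class considered.

The event $\{J_1=\dots=J_n=1\}$ has probability at least $1/(en)$ and is
independent of the innovations. On this event $X_1=\dots=X_n$, so that
$|\hat g_m^*(x)|=|n^{-1}\sum_te^{ix\varepsilon_t}/\fe^*(x)|$ on
$[-\pi m,\pi m]$. The last function tends to $1$ in $H_m$, in probability, as
$n\to\infty$. Conditionally on the event, we therefore have $Q\to1$ and
$\|\hat g_m-\hat g_1\|^2\to m-1$ in probability, while $\pen(m)\to0$. Now
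\eqref{lower} gives $C'\ge(m-1)/e$ for every $m$, which is a contradiction.
\qed

\begin{thebibliography}{99}

\bibitem{AJ} N. Asin and J. Johannes (2016). Adaptive non-parametric estimation
in the presence of dependence. arXiv:1602.00531.

\bibitem{Ber} H. C. P. Berbee (1979). \emph{Random Walks with Stationary
Increments and Renewal Theory}. Mathematical Centre Tracts 112, Amsterdam.

\bibitem{BM} S. Brenner Miguel (2022). Volatility density estimation by
multiplicative deconvolution. arXiv:2210.00054.

\bibitem{BC} C. Butucea and F. Comte (2009). Adaptive estimation of linear
functionals in the convolution model and applications. \emph{Bernoulli} 15,
69--98.

\bibitem{CDT} F. Comte, J. Dedecker and M. L. Taupin (2006). Adaptive density
estimation for general ARCH models. arXiv:math/0609745. All statements and
constants quoted here refer to this version.

\bibitem{CDT2} F. Comte, J. Dedecker and M. L. Taupin (2006). Adaptive density
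deconvolution with dependent inputs. arXiv:math/0606166.

\bibitem{CRT} F. Comte, Y. Rozenholc and M. L. Taupin (2006). Penalized
contrast estimator for adaptive density deconvolution. \emph{Canad. J.
Statist.} 34, 431--452.

\bibitem{DP} J. Dedecker and C. Prieur (2005). New dependence coefficients.
Examples and applications to statistics. \emph{Probab. Theory Related Fields}
132, 203--236.

\bibitem{DL} P. Doukhan and S. Louhichi (1999). A new weak dependence condition
and applications to moment inequalities. \emph{Stochastic Process. Appl.} 84,
313--342.

\bibitem{vE} B. van Es, P. Spreij and H. van Zanten (2005). Nonparametric
volatility density estimation for discrete time models. \emph{J. Nonparametr.
Stat.} 17. arXiv:math/0206142.

\bibitem{Fre} D. A. Freedman (1975). On tail probabilities for martingales.
\emph{Ann. Probab.} 3, 100--118.

\bibitem{Janz} D. Janz (2026). Self-normalised Bennett inequalities for
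Hilbert-valued martingales. arXiv:2608.15874.

\bibitem{JN} A. Juditsky and A. S. Nemirovski (2008). Large deviations of
vector-valued martingales in 2-smooth normed spaces. arXiv:0809.0813.

\bibitem{KS} O. Kallenberg and R. Sztencel (1991). Some dimension-free features
of vector-valued martingales. \emph{Probab. Theory Related Fields} 88,
215--247.

\bibitem{KR} T. Klein and E. Rio (2005). Concentration around the mean for
maxima of empirical processes. \emph{Ann. Probab.} 33, 1060--1077.

\bibitem{Ler} M. Lerasle (2009). Adaptive density estimation for stationary
processes. arXiv:0909.0999.

\bibitem{Pin} I. Pinelis (1994). Optimum bounds for the distributions of
martingales in Banach spaces. \emph{Ann. Probab.} 22, 1679--1706.

\bibitem{Rio} E. Rio (2017). \emph{Asymptotic Theory of Weakly Dependent Random
Processes}. Springer, Berlin.

\end{thebibliography}

\end{document}
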